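\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\q}{\mathbf{q}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vl}{\boldsymbol{\ell}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\pol}{\varepsilon}
\newcommand{\e}{\epsilon}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\title{Locality and Gravity in the\\ Boostless Bootstrap for the Bispectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The boostless bootstrap determines inflationary bispectra from their analytic structure. Its locality condition, the Manifestly Local Test, fails when gravity is dynamical, because the lapse and the shift bring in inverse Laplacians. We find the condition that replaces it: scalar and graviton correlators must be related at complex null momentum, in a way that depends on the tensor-to-scalar ratio. For scale-invariant single-clock inflation with the standard mode functions, we prove that this Gravitational Locality Test is necessary \emph{and sufficient}. A rational Ansatz for the four parity-even tree-level bispectra of scalars and gravitons comes from a local action if and only if it passes the test. This holds to all orders in derivatives, for any sound speed, and without a decoupling limit. In slow-roll inflation the test fixes the coefficient of Maldacena's bispectrum that the original bootstrap left open. It also gives, from the boundary, the relation between equilateral non-Gaussianity and the sound speed that is usually derived from non-linearly realized boosts.
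\end{abstract}

\tableofcontents

\section{Introduction}

Inflation is probed through the late-time correlators of the curvature perturbation $\zeta$ and the graviton $\gamma_{ij}$. A basic question is which functions can occur as such correlators in a local theory. The bootstrap tries to answer it with conditions on the correlators themselves. Those conditions cannot include invariance under de Sitter boosts \cite{ABLP}, since the inflaton background breaks them.

Pajer \cite{Pajer} proposed a set of boostless Bootstrap Rules for the bispectrum. They give a rational Ansatz, which is then constrained by a flat-space amplitude and by soft theorems. This produced an expression for $\ex{\zeta\zeta\zeta}$ in the Effective Field Theory (EFT) of inflation \cite{EFT} to any order in derivatives, and most of Maldacena's results \cite{Maldacena}. Several problems remained. One coefficient of the canonical scalar bispectrum was not fixed. The gravitational amplitudes had to be taken from a toy model. No rule tied the size of the bispectrum to the sound speed. Finally, the rules were not shown to be sufficient.

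Much of this was resolved for interactions without inverse Laplacians. Jazayeri, Pajer and Stefanyszyn \cite{MLT} showed that the wavefunction coefficients then obey the Manifestly Local Test (MLT), $\partial_{k_a}\psi_n|_{k_a=0}=0$, and that it yields exactly the manifestly local scalar bispectra. The method was extended to gravitons \cite{CPSS,CSST} and to higher-point functions \cite{BPW}. However, the MLT is violated by the interactions that come from solving the gravitational constraints, already in canonical inflation. One can drop it on the offending legs, at the price of undetermined coefficients whose number grows with the number of derivatives \cite{GPU}. One can also supply the missing information from the cubic action, as was done recently for the leading bispectrum of a Horndeski model \cite{AS}. To our knowledge, no replacement for the MLT in the presence of gravity has been available.

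Here we derive one and prove that it is complete. The idea is that inverse Laplacians appear only because a local field, the spatial metric, has been split into $\zeta$ and $\gamma_{ij}$. They produce poles at $\q\cdot\q=0$, which for complex $\q$ is a whole cone. These poles must cancel when the metric is put back together. Locality is therefore a relation between \emph{different} correlators.

Two earlier lines of work are close to ours. The infinite set of consistency relations of \cite{HHK} follows from the Ward identity for spatial diffeomorphisms \cite{BK,Pimentel,ANP}, together with an assumption of analyticity in the soft momentum stated in \cite{BK}. These relations were checked through cubic order in the soft momentum in \cite{BKW}, where the terms enhanced by a small sound speed were seen to cancel between scalars and gravitons. Our Rule B below is that Ward identity. Our Rule C proves the analyticity for the part of the correlator that is even in the soft energy. It also determines the odd part, which is not analytic and is responsible for the failure of the MLT. Separately, microcausality requires Green's functions to be analytic in the spatial momentum \cite{HNPZ}, and for a vector field this forces cancellations between helicities \cite{CDSW}. Our derivation rests on a similar cancellation for the metric.

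Section \ref{sec:rules} derives the rules and Section \ref{sec:complete} proves that they are sufficient. Section \ref{sec:boot} solves them for each of the four bispectra, and Section \ref{sec:conc} concludes. Appendix \ref{app:alg} contains an algebraic step of the proof and Appendix \ref{app:bulk} a bulk check.

\subsection{The Bootstrap Rules}

We write the late-time probability distribution as $|\Psi|^2=e^{-W}$ and denote the cubic coefficients of $W$ by $w_{XYZ}$. At tree level the bispectra are $B_{XYZ}=-P_XP_YP_Z\,w_{XYZ}$. The rules depend on the sound speed $c$ and on the power spectra,
\begin{equation}
P_\zeta=\frac{A_\zeta}{k^3}\,,\qquad P_\gamma=\frac{A_\gamma}{k^3}\,,\qquad \rho\equiv\frac{A_\gamma}{4A_\zeta}=\frac{r}{16}\,,
\end{equation}
where $r$ is the tensor-to-scalar ratio.
\begin{itemize}
\item \textit{Rule A (Ansatz).} Each coefficient is Bose symmetric and has the form
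\begin{equation}\label{ruleA}
w_{XYZ}=\frac{\mathcal N_{p+3}}{E^p}\,,\qquad E=\sum_{a=1}^3c_ak_a\,,
\end{equation}
with $c_a=c$ for scalars and $c_a=1$ for gravitons. The numerator is a real polynomial in the energies $k_a$ and in parity-even contractions of momenta and polarizations. It is linear in each polarization tensor and homogeneous of degree $p+3$ in the momenta.
\item \textit{Rule B (Diffeomorphisms).} For each choice of the fields $Y,Z$ on legs 2 and 3, the response to a pure-gauge metric on leg 1 is a vector $\J$ fixed by the power spectra. It is given in \eqref{ward}.
\item \textit{Rule C (Gravitational Locality Test).} Let $\q=\vk_1$. For each choice of $Y,Z$ there are symmetric tensors $U_{ij}$ and $V_{ij}$, analytic in the components of $\q$ around $\q=0$, such that
\begin{equation}\label{ruleC}
\boxed{\;w_{\gamma YZ}=\pol\cdot\left(U+q^3V\right),\qquad w_{\zeta YZ}=2\tr U+2\rho\,q^3\,\pi\cdot V\,,\qquad U\q=\J\;}
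\end{equation}
where $\pol_{ij}$ is the polarization of leg 1 and $\pi_{ij}=\delta_{ij}-q_iq_j/q^2$.
\end{itemize}
Rule A is the Ansatz of \cite{Pajer}, written for $w$. No amplitude is required as an input.

\subsection{Summary of the results}

\begin{itemize}
\item For every $c>0$ and $r>0$, the solutions of Rules A--C are \emph{exactly} the bispectra of the scale-invariant actions \eqref{action}, with arbitrary higher-derivative interactions. The freedom left at each step of the solution is given in \eqref{hom}.
\item The violation of the MLT by $\ex{\zeta\zeta\zeta}$ is fixed by $\ex{\gamma\zeta\zeta}$ and $r$, see \eqref{Sconds}.
\item Taken alone, a rational scalar bispectrum occurs in this class if and only if it obeys the leading and subleading soft theorems. With at most a triple pole there are five free parameters, of which the MLT allows two.
\item At leading order in slow roll, and with the pole orders used in \cite{Pajer}, the test fixes $\ex{\zeta\gamma\gamma}$ and the canonical $\ex{\zeta\zeta\zeta}$ completely, see \eqref{gsol} and \eqref{Malda}.
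\item When the bispectra containing gravitons have poles of low order, the test fixes the equilateral shape in terms of $c$, $r$ and the tensor tilt, see \eqref{equil}.
\end{itemize}
The low-derivative bispectra that we obtain along the way belong to models that have been computed in the bulk \cite{Maldacena,BKW,CHKS,Gao,DFT}, and they serve as checks. What is new is the test, its completeness, and the boundary derivations that it makes possible.

\paragraph{Notation and conventions} We set the speed of gravitons to one and write $M$ for the reduced Planck mass. A dot between two tensors denotes full contraction, and polarizations obey $\pol\cdot\pol^*=2$. The elementary symmetric polynomials in the $k_a$ are $k_T$, $e_2$ and $e_3$. We also use
\begin{equation}
s=k_2+k_3\,,\qquad m=k_2k_3\,,\qquad D=k_3^2-k_2^2\,,\qquad D^2=s^2(s^2-4m)\,.
\end{equation}
When we continue in $\q$, we keep $\vk_2\neq0$ fixed and continue $\vk_3=-\q-\vk_2$ along with its energy and polarization. Thus $k_3$ and $q^2=\q\cdot\q$ are analytic around $\q=0$, while $q$ is not. The slow-roll parameters are $\e=-\dot H/H^2$ and $\eta=\dot\e/(H\e)$.

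\section{The Bootstrap Rules with gravity}\label{sec:rules}

We work in unitary gauge, with lapse $N=1+\delta N$, shift $N^i$ and spatial metric $h_{ij}=a^2(e^\chi)_{ij}$. The state is Bunch--Davies and the action is
\begin{equation}\label{action}
\mathcal S=\frac{M^2}{2}\int dt\,d^3x\,N\sqrt h\left[\delta K^i_j\delta K^j_i-\delta K^2+R+2\lambda H^2\delta N^2+4\beta H\,\delta N\delta K\right]+\mathcal S_{\rm int}\,.
\end{equation}
Here $\delta K^i_j=K^i_j-H\delta^i_j$ and $R$ is the spatial curvature. The term $\mathcal S_{\rm int}$ is any finite sum of parity-even, spatially covariant operators with at least three factors of $\delta N$, $\delta K^i_j$ and $R_{ij}$. These may carry any number of spatial and normal derivatives, and are treated perturbatively.

This is the EFT of inflation \cite{EFT}, up to a boundary term proportional to $H\sqrt h$ that only changes the phase of $\Psi$. Canonical inflation has $\lambda=\e$ and $\beta=0$, and $P(X,\phi)$ theories have $\beta=0$. We do not include further quadratic operators. Some of them can be removed by field redefinitions \cite{CGNV,BCCV}, while others change the mode functions.

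In the gauge $\chi_{ij}=2\zeta\delta_{ij}+\gamma_{ij}$, the linearized constraints and field equations are (see e.g.\ \cite{KYY})
\begin{gather}
\delta N=\frac{\dot\zeta}{\Theta}\,,\qquad N^i=\partial_i\left(-\frac{\zeta}{a^2\Theta}+Q\,\partial^{-2}\dot\zeta\right),\label{constraints}\\
\partial_t(a^3Q\dot\zeta)=-a\e_sk^2\zeta\,,\qquad \partial_t(a^3\dot\gamma_{ij})=-ak^2\gamma_{ij}\,,\label{modeeq}
\end{gather}
where
\begin{equation}
\Theta=H(1+\beta)\,,\qquad Q=\frac{\lambda+3\beta^2}{(1+\beta)^2}\,,\qquad \e_s=Qc^2=\frac1a\,\partial_t\Big(\frac a\Theta\Big)-1\,.
\end{equation}

We call the theory \emph{scale invariant} if $H$, $\lambda$, $\beta$ and all the couplings are constant. Then
\begin{equation}
\e_s=-\frac{\beta}{1+\beta}\,,\qquad A_\zeta=\frac{H^2}{4\e_scM^2}\,,\qquad A_\gamma=\frac{H^2}{M^2}\,,\qquad \rho=\e_sc\,.
\end{equation}
All positive values of $c$ and $\rho$ can be reached by choosing $\lambda$ and $\beta$. This class therefore lets us study the mixing with gravity with no approximation beyond tree level. We derive the rules for it, and turn to slow-roll backgrounds in Section \ref{ssec:sr}.

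\subsection{Rule A: The rational Ansatz}

At tree level, the cubic term of $\log\Psi$ is $i\mathcal S_3$ evaluated on three linear solutions. Let $x=i\tau$, with $\tau$ conformal time, and rotate the contour to $x\in(-\infty,0)$. Then
\begin{equation}
\partial_t=-Hx\partial_x\,,\qquad a^{-1}\partial_i\to-Hxk_i\,,\qquad i\,a^3dt=\frac{dx}{H^4x^4}\,.
\end{equation}
The mode functions are
\begin{equation}\label{modes}
K=(1-c_akx)e^{c_akx}\,,\qquad \dot K=Hc_a^2k^2x^2e^{c_akx}\,,
\end{equation}
and a scalar mode has $aN^i=xk^i[1-(1+\e_s)ckx]e^{ckx}$. Hence $i\mathcal S_3=\int dx\,x^{-4}\mathcal I(x)$, where $\mathcal I$ is $e^{Ex}$ times a real polynomial in $xk_a$ and $x\vk_a$.

The quantities $\delta N$, $\delta K^i_j$ and $R_{ij}$ are all $\Or(x^2)$. So every term in \eqref{action} other than $\sqrt hR$ contributes to $\mathcal I$ at $\Or(x^4)$. The term $\sqrt hR$ gives $x^2$ times a function of $\chi$, and $\chi$ has no term linear in $x$. It follows that $\mathcal I=\mathcal I_2x^2+\Or(x^4)$ and no logarithm arises. The only divergence is proportional to $1/x_0=-i/\tau_0$, with $\tau_0\to0$ the final time, and is a phase. The finite part is built from
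\begin{equation}\label{ints}
{\rm f.p.}\int_{-\infty}^0\frac{dx}{x^2}(1-Ex)e^{Ex}=-E\,,\qquad \int_{-\infty}^0dx\,x^ne^{Ex}=\frac{(-1)^nn!}{E^{n+1}}\,.
\end{equation}
In summary, $w=-2\,{\rm f.p.}(i\mathcal S_3)$ has the form \eqref{ruleA}.

\subsection{Rule B: Spatial diffeomorphisms}

The functional $W$ is defined for an arbitrary boundary value $\bar\chi_{ij}$, and is invariant under
\begin{equation}
\delta\chi_{ij}=\partial_i\xi_j+\partial_j\xi_i+\xi^k\partial_k\chi_{ij}+\tfrac12[\partial\xi-\partial\xi^T,\chi]_{ij}+\Or(\chi^2)\,,
\end{equation}
where $(\partial\xi)_{ij}=\partial_i\xi_j$. Its quadratic part depends only on $\bar\zeta=\pi\cdot\bar\chi/4$ and on the transverse-traceless (TT) part $\bar\gamma_{ij}$.

Put $\bar\chi_{ij}=q_i\xi_j+q_j\xi_i$ on leg 1 and call the resulting cubic coefficient $2\,\vxi\cdot\J$. It has to cancel the variation of the quadratic part of $W$, which gives the Ward identity \cite{BK,Pimentel}
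\begin{equation}\label{ward}
2\,\vxi\cdot\J=-\sum_{(a,b)=(2,3),(3,2)}\Lambda_b\cdot\Big((\vxi\cdot\vk_a)\chi_a+\tfrac12[\omega,\chi_a]\Big)\,,\qquad \omega_{ij}=q_i\xi_j-\xi_iq_j\,.
\end{equation}
A scalar leg has $\chi_a=2\delta$ and $\Lambda_a=\pi(\vk_a)/4P_\zeta(k_a)$. A graviton leg has $\chi_a=\pol_a$ and $\Lambda_a=\pol_a/2P_\gamma(k_a)$.

\subsection{Rule C: Locality}

We now find out how the linear solution with boundary value $\bar\chi_{ij}$ depends on $\q$. The argument works on any background and at any final time $t_0$. In this subsection $\Or(q^{2n})$ means $q^{2n}$ times an entire function of the components of $\q$.

\paragraph{Mode functions} Let $I(t)$ be a primitive of $a(t)$, so that $a\e_s=\partial_t(a/\Theta-I)$. The equations \eqref{modeeq} are polynomial in $q^2$. They therefore have solutions $u_X$ and $v_X$, entire in $q^2$, with $u_X(t_0)=1$, $v_X(t_0)=0$ and
\begin{equation}\label{uv}
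\begin{aligned}
a^3Q\dot u_\zeta&=-q^2(a/\Theta-I)+\Or(q^4)\,,&\qquad a^3\dot u_\gamma&=-q^2I+\Or(q^4)\,,\\
a^3Q\dot v_\zeta&=1+\Or(q^2)\,,& a^3\dot v_\gamma&=1+\Or(q^2)\,.
\end{aligned}
\end{equation}
To see this, impose the displayed values at $t_0$ and integrate \eqref{modeeq} once. The Bunch--Davies solutions are $K_X=u_X+\Omega_X(q)v_X$, and all of their non-analyticity is in the two functions $\Omega_X$.

In a scale-invariant theory we can take $t_0=\infty$ and $I=a/H$. Then $u_X$ and $\Omega_Xv_X$ are the parts of \eqref{modes} that are even and odd in $q$, and
\begin{equation}\label{Omega}
\Omega_\gamma=\frac{iq^3}{H^2}\,,\qquad \Omega_\zeta=\frac{iQc^3q^3}{H^2}=\rho\,\Omega_\gamma\,.
\end{equation}

\paragraph{Cancellation of the inverse Laplacians} The combination $\dot\chi_{ij}-\partial_iN^j-\partial_jN^i$ is invariant under linearized spatial diffeomorphisms. In the gauge $N^i=0$, the constraints \eqref{constraints} therefore give
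\begin{equation}\label{chidot}
\dot\chi_{ij}=2\dot\zeta\,\delta_{ij}+\dot\gamma_{ij}-2q_iq_j\left(\frac{\zeta}{a^2\Theta}+\frac{Q\dot\zeta}{q^2}\right),\qquad \zeta=\bar\zeta K_\zeta\,,\quad \gamma_{ij}=\bar\gamma_{ij}K_\gamma\,.
\end{equation}
Define the tensor
\begin{equation}
\Pi_{ij}=\Omega_\gamma\bar\gamma_{ij}+2\Omega_\zeta\bar\zeta\,\pi_{ij}\,.
\end{equation}
When \eqref{uv} is inserted into \eqref{chidot}, the leading terms in $1/\Theta$ cancel and we are left with
\begin{equation}\label{cancel}
\begin{aligned}
\dot\chi_{ij}={}&-\frac{I}{a^3}\left(q^2\bar\gamma_{ij}+2q_iq_j\bar\zeta\right)+\Or(q^4)\,\bar\gamma+\Or(q^2)\,\bar\zeta\\
&+\frac1{a^3}\left(\Pi_{ij}-\tfrac12\delta_{ij}\tr\Pi\right)+\Or(q^2)\,\Omega_\gamma\bar\gamma+\Or(1)\,\Omega_\zeta\bar\zeta\,.
\end{aligned}
\end{equation}

Consider the first line. The linearized Ricci tensor of $\bar\chi$ is
\[
\tfrac12q^2\bar\gamma_{ij}+(q_iq_j+q^2\delta_{ij})\bar\zeta\,,
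\]
and it is linear in $\bar\chi$ with coefficients polynomial in $\q$. The same is then true of $q^2\bar\zeta$, of $q^2\bar\gamma_{ij}+2q_iq_j\bar\zeta$ and of $q^4\bar\gamma_{ij}$. For the second line we use
\[
\Omega_\zeta\bar\zeta=\tfrac14\tr\Pi\,,\qquad q^2\Omega_\gamma\bar\gamma_{ij}=q^2\Pi_{ij}-\tfrac12(q^2\delta_{ij}-q_iq_j)\tr\Pi\,.
\]
The lapse has the same structure, $\delta N=\Or(q^2)\bar\zeta+\Or(1)\Omega_\zeta\bar\zeta$. After integrating \eqref{cancel} back from $t_0$, we conclude that \emph{in the gauge $N^i=0$ the linear solution is a linear function of $\bar\chi_{ij}$ and $\Pi_{ij}$, with coefficients that are entire in $\q$.}

\paragraph{The cubic coefficient} Use this solution on leg 1, and the usual solutions on legs 2 and 3. We are free to do so, because a gauge transformation of leg 1 changes $\mathcal S_3$ only by boundary terms. These vanish at $t_0$, where the boundary value is held fixed, and at early times, where legs 2 and 3 decay.

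As a function of $\chi_{ij}$, $N$ and $N^i$, the action is polynomial in derivatives. The coefficients on leg 1 grow at most like $e^{C|\q||x|}$ times a power of $x$, for some constant $C$. The other two legs decay like $e^{(c_2k_2+c_3k_3)x}$. The time integral thus converges uniformly for small complex $\q$, and
\begin{equation}\label{finite}
i\mathcal S_3=\mathcal U\cdot\bar\chi+\mathcal V\cdot\Pi\,,\qquad \mathcal U_{ij},\ \mathcal V_{ij}\ \text{analytic around }\q=0\,.
\end{equation}
In a scale-invariant theory, removing the divergent phase only subtracts a term polynomial in the momenta. With \eqref{Omega} we obtain
\begin{equation}
w=U\cdot\bar\chi+q^3\,V\cdot\left(\bar\gamma+2\rho\,\bar\zeta\,\pi\right).
\end{equation}
The choices $\bar\chi_{ij}=\pol_{ij}$, $2\delta_{ij}$ and $q_i\xi_j+q_j\xi_i$ give the three equations \eqref{ruleC}. In summary, every scale-invariant action \eqref{action} obeys Rules A--C.

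\subsection{The test on the null cone}

In practice one does not have to construct $U$ and $V$. Work near a point of the cone $q^2=0$ with $\q\neq0$. There $q$ is not a meromorphic function of $\q$, so terms even and odd in $q$ can be equated separately. Suppose that we have written
\begin{equation}
w_{\gamma YZ}=\pol\cdot(U'+q^3V')
\end{equation}
with \emph{any} analytic tensors $U'$ and $V'$. Then $U-U'$ and $V-V'$ have no TT part.

For $q^2\neq0$, the tensors with no TT part are those of the form $y_0\delta_{ij}+q_iz_j+q_jz_i$. The map from $(y_0,\mathbf z)$ to this tensor is injective for every complex $\q\neq0$, because $q_iz_j+q_jz_i$ has rank at most two. Its rank is thus constant across the cone. An analytic tensor with no TT part therefore has analytic $y_0$ and $\mathbf z$.

Apply this to $U-U'$ and set $y=y_0+\q\cdot\mathbf z$. A tensor $U$ with $U\q=\J$ exists locally if and only if
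\begin{equation}\label{W1}
\J-U'\q=y\,\q+q^2\,\mathbf z\qquad\text{with $y$ and $\mathbf z$ analytic.}
\end{equation}
In that case $\tr U=\tr U'+3y-\q\cdot\mathbf z$. Similarly, $\pi\cdot(V-V')$ is analytic. The second equation in \eqref{ruleC} then gives
\begin{equation}\label{W2}
w_{\zeta YZ}=2\left(\tr U'+3y-\q\cdot\mathbf z\right)-2\rho\,q\,(q_iV'_{ij}q_j)+\Or(q^2)\,.
\end{equation}
From here on, $\Or(q^2)$ stands for $q^2$ times a function analytic in $\q$ and $q$. The ambiguity $(y,\mathbf z)\to(y+\alpha q^2,\mathbf z-\alpha\q)$ in \eqref{W1} only affects this remainder.

Equation \eqref{W1} is the condition on a graviton leg and \eqref{W2} is the condition on a scalar leg. The term linear in $q$ is the one that the MLT sets to zero. It vanishes when $\rho\to0$ at fixed $V'$.

\subsection{Slow-roll backgrounds}\label{ssec:sr}

Equation \eqref{finite} also holds order by order in the slow-roll expansion. At leading order, with $I=a/H$, the $\Omega_X$ are given by \eqref{Omega} up to terms that vanish as $\tau_0\to0$. Both they and $\J$ receive relative corrections of first order in slow roll.

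Since $\mathcal U$ and $\mathcal V$ are analytic at every order, the parts of \eqref{W1} and \eqref{W2} that are even and odd in $q$ each hold \emph{at their own leading order}. In particular, we can trust the term linear in $q$ in \eqref{W2} even though $\rho$ is itself small. We cannot use the even part at an order where corrections to $w_{\gamma YZ}$ matter, and there we will use Maldacena's consistency relation instead. As in \cite{Pajer}, our slow-roll results assume that the leading term of each bispectrum obeys Rule A.

\section{Completeness}\label{sec:complete}

We now prove the converse: every solution of Rules A--C comes from a scale-invariant action \eqref{action}. The proof proceeds downwards in the number of gravitons.

\subsection{The difference of two solutions}\label{ssec:diff}

Take two solutions with the same $c$, $A_\zeta$ and $A_\gamma$. Their difference obeys the rules with $\J=0$. Let $\Delta w$ be its non-zero component with the largest number $j$ of gravitons. We first show that $\Delta w=\Or(q^2)$ on each leg.

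On a scalar leg, the partner $\Delta w_{\gamma YZ}$ has $j+1$ gravitons and so vanishes. We may take $U'=V'=0$ and $y=\mathbf z=0$, and \eqref{W2} gives the claim.

On a graviton leg, $U$ is transverse. Let $C_{\mathbf v}$ be the matrix of the cross product with $\mathbf v$, and choose a constant vector $\mathbf n$ with $\mathbf n\cdot\q\neq0$ at the point considered. Transversality gives $C_\q C_{\mathbf n}U=-(\mathbf n\cdot\q)U$, and hence
\begin{equation}
U=C_\q\Sigma\,C_\q^T\,,\qquad \Sigma=\frac{C_{\mathbf n}UC_{\mathbf n}^T}{(\mathbf n\cdot\q)^2}\,.
\end{equation}
A rotation by $90^\circ$ about $\q$ reverses the sign of a TT tensor, so $C_\q^T\pol\,C_\q=-q^2\pol$. Therefore $\Delta w=q^2\,\pol\cdot(qV-\Sigma)$, with $\Sigma$ analytic.

These statements are local and concern one leg at a time. Appendix \ref{app:alg} shows that they combine into a factorization of the numerator,
\begin{equation}\label{hom}
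\boxed{\;\Delta w=e_3^2\,\frac{\mathcal N_{p-3}}{E^p}\;}
\end{equation}
where $\mathcal N_{p-3}$ is again a real, Bose-symmetric polynomial in energies and contractions. In particular, $\Delta w$ vanishes unless $p\geq3$.

\subsection{Constructing the action}\label{ssec:ops}

Every function of the form \eqref{hom} is generated by a local operator. Let $\mathcal L$ be the Lie derivative along the unit normal, and define
\begin{equation}
\mathcal D_n=\prod_{l=0}^{n-1}\big(\mathcal L+(l+2)H\big)\,.
\end{equation}
On a linear perturbation $\mathcal L=\partial_t$, and \eqref{modes} gives
\begin{equation}
\mathcal D_n\dot K=H(-H)^n(c_akx)^{n+2}e^{c_akx}\,.
\end{equation}
Take a monomial of degree $d=p-3$ in $\mathcal N_{p-3}$ and build an operator from it as follows.
\begin{itemize}
\item For a scalar leg with a factor $k_a^n$, write $\mathcal D_n\delta N$.
\item For a graviton leg with a factor $k_a^n$, write $\mathcal D_n\delta K^i_j$ in place of the polarization tensor.
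\item For each vector $\vk_a$, act on leg $a$ with a spatial covariant derivative. Contract all indices as in the monomial.
\end{itemize}
At linear order $\delta N=\dot\zeta/\Theta$ contains no graviton, and the graviton part of $\delta K^i_j$ is $\dot\gamma_{ij}/2$. So this operator does not contribute to any bispectrum with more than $j$ gravitons. Its contribution with exactly $j$ gravitons is a non-zero real constant times the symmetrized monomial times
\begin{equation}
e_3^2\int_{-\infty}^0dx\,x^{d+2}e^{Ex}=(-1)^d(d+2)!\,\frac{e_3^2}{E^p}\,.
\end{equation}
A real linear combination of such operators reproduces \eqref{hom}.

Now take any solution of Rules A--C. Choose the parameters of \eqref{action} to match $c$, $A_\zeta$ and $A_\gamma$, and start with $\mathcal S_{\rm int}=0$. By Section \ref{sec:rules}, the bispectra of this action are a second solution. If the two differ, the component of the difference with the most gravitons has the form \eqref{hom}. We remove it by adding the operators above.

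These operators also change the bispectra with fewer gravitons, through the scalar part of $\delta K^i_j$. However, the new action is still of the form \eqref{action}, so its bispectra still solve the rules and we can repeat the step. After at most four steps the difference vanishes.

In summary, \emph{four functions $w_{\gamma\gamma\gamma}$, $w_{\zeta\gamma\gamma}$, $w_{\gamma\zeta\zeta}$ and $w_{\zeta\zeta\zeta}$ are the tree-level cubic coefficients of a scale-invariant action \eqref{action} if and only if they obey Rules A--C.}

\section{A boostless bootstrap with gravity}\label{sec:boot}

The proof also tells us how to solve the rules. Suppose that the bispectra with more than $j$ gravitons are those of some action. Take a candidate with $j$ gravitons that obeys Rule A, obeys \eqref{W1} on its graviton legs, and obeys \eqref{W2} on its scalar legs. By the argument of Section \ref{ssec:diff}, it differs from the bispectrum of that action by a term \eqref{hom}. So it is realized too, and it is unique up to such terms.

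We define trimmed bispectra $g$, $f$ and $S$ by
\begin{equation}
B_{\zeta\gamma\gamma}=A_\zeta A_\gamma\frac{\pol_2\cdot\pol_3}{e_3^3}\,g\,,\qquad
B_{\gamma\zeta\zeta}=A_\zeta A_\gamma\frac{\pol_{1,ij}k_2^ik_3^j}{e_3^3}\,f\,,\qquad
B_{\zeta\zeta\zeta}=A_\zeta^2\,\frac{S}{e_3^3}\,.
\end{equation}
The last two are fully general. The first has the only polarization structure that we will need. A subscript $n$ on a trimmed bispectrum denotes the coefficient of $k_1^n$ at fixed $k_2$ and $k_3$.

\subsection{The test for two hard scalars}\label{ssec:hard}

Let $\vl=(\vk_2-\vk_3)/2$, so that $\q\cdot\vl=D/2$ and $\ell^2=(k_2^2+k_3^2)/2-q^2/4$. In units of $1/A_\zeta$,
\begin{equation}\label{Jss}
w_{\gamma\zeta\zeta}=f\,\pol_{ij}\ell_i\ell_j\,,\qquad w_{\zeta\zeta\zeta}=-S\,,\qquad \J=-\tfrac12(k_3^3-k_2^3)\,\vl+\tfrac14(k_2^3+k_3^3)\,\q\,.
\end{equation}
We take $U'+q^3V'=f\,\ell_i\ell_j$. The odd part must start at $q^3$, and \eqref{W1} requires the coefficient of $\vl$ in $\J-U'\q$ to vanish on the cone. This gives
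\begin{equation}\label{fconds}
f_0=-\frac{k_3^3-k_2^3}{D}=-\frac{s^2-m}{s}\,,\qquad f_1=0\,.
\end{equation}
On the cone we then have $y=(k_2^3+k_3^3)/4$ and $\mathbf z=-f_2D\vl/2$. The even part of \eqref{W2} reads
\[
-S_0=(k_2^2+k_3^2)f_0+\tfrac32(k_2^3+k_3^3)+\tfrac12D^2f_2\,.
\]
Simplifying, and including the odd part, we find
\begin{equation}\label{Sconds}
\boxed{\;S_0=-\frac{D^2}{2}\left(f_2+\frac{s^2+m}{s^3}\right),\qquad S_1=\frac{r}{32}\,D^2f_3\;}
\end{equation}
At $k_2=k_3$, equations \eqref{fconds} and \eqref{Sconds} reduce to the leading and subleading soft theorems for $n_s=1$. They are much stronger than those theorems, since they hold for all $k_2$ and $k_3$.

\subsection{Three gravitons, $\ex{\gamma\gamma\gamma}$}

The parameters $\lambda$ and $\beta$ do not enter the three-graviton vertex. One solution is therefore the Einstein bispectrum \cite{Maldacena,Pajer}. Write $\pol_{a,ij}=b_a^ib_a^j$ with null transverse vectors $\vb_a$, and let $\sigma=\vb_2\cdot\vb_3$. Then
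\begin{equation}\label{Einstein}
w_{\gamma\gamma\gamma}=\frac{\sigma^2}{2A_\gamma}\,F\,\pol_{1,ij}L_iL_j\,,\qquad F=\frac{e_3}{k_T^2}+\frac{e_2}{k_T}-k_T\,,
\end{equation}
where
\begin{equation}
\mathbf L=\vl+\frac{(\q\cdot\vb_3)\vb_2-(\q\cdot\vb_2)\vb_3}{\sigma}\,.
\end{equation}
By \eqref{hom}, this is the only solution with at most a double pole. The expansion of $F$ is
\begin{equation}\label{Fexp}
F_0=-\frac{s^2-m}{s}\,,\qquad F_1=0\,,\qquad F_2=-\frac{s^2+m}{s^3}\,,\qquad F_3=\frac{s^2+2m}{s^4}\,.
\end{equation}
We will use \eqref{Einstein} as the starting point of the explicit solution.

\subsection{One scalar and two gravitons, $\ex{\zeta\gamma\gamma}$}

\paragraph{The scalar leg} For two hard gravitons, \eqref{ward} gives $\sigma^2/2A_\gamma$ times the vector $\J$ in \eqref{Jss}, with $\vl$ replaced by $\mathbf L$. Moreover, $\q\cdot\mathbf L=\q\cdot\vl$. Using $\vl\cdot\vb_2=\q\cdot\vb_2/2$ and $\vl\cdot\vb_3=-\q\cdot\vb_3/2$, one also finds $L^2=\ell^2$. The calculation of Section \ref{ssec:hard} therefore applies with $(f,S)\to(F,2g)$, and
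\begin{equation}\label{gconds}
g_0=0\,,\qquad g_1=\frac\rho4D^2F_3=\frac\rho4\left(s^2-2m-\frac{8m^2}{s^2}\right).
\end{equation}

\paragraph{The graviton legs} Now let $\q$ be the momentum of one graviton. Let the other have momentum $\vk$ and polarization $\pol$, and let the scalar have momentum $\vk'$. We work in units of $1/A_\gamma$, in which $1/A_\zeta=4\rho$. Then $U'+q^3V'=-g\,\pol$, and \eqref{ward} gives
\begin{equation}
\J=-\frac{\rho k'}{2}\Big[(\q\cdot\pol\q)\,\q+(\vk'\cdot\q)\,\pol\q\Big]\,,\qquad \vk'\cdot\q=\tfrac12(k^2-k'^2-q^2)\,.
\end{equation}
Condition \eqref{W1} requires $g=\rho k'(k^2-k'^2)/4+\Or(q^2)$. Imposing this on both graviton legs gives, with the scalar back on leg 1,
\begin{equation}\label{gGamma}
g=\frac\rho4k_1(k_2^2+k_3^2-k_1^2)+k_2^2k_3^2\,\Gamma\,.
\end{equation}
For later use we record that, on the cone,
\begin{equation}\label{yz}
y=-\tfrac12\rho k'\,(\q\cdot\pol\q)\,,\qquad \mathbf z=\left(\tfrac12\rho k'+k^2\Gamma\right)\pol\q\,.
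\end{equation}

\paragraph{The solution} Suppose that the bispectrum has at most a double pole in $E=ck_1+s$. Whatever its polarization structure, it differs from the first term of \eqref{gGamma} by $k_2^2k_3^2/E^2$ times a numerator of degree one. Momentum vectors come in pairs, so this numerator is proportional to $\pol_2\cdot\pol_3$, and
\[
\Gamma=\frac{\alpha_1ck_1+\alpha_2s}{E^2}\,.
\]
The condition on $g_1$ gives $c(\alpha_1-2\alpha_2)=-2\rho$. In a scale-invariant theory, $g_0=0$ gives $\alpha_2=0$. On a slow-roll background we use instead the consistency relation $g(0,k,k)=-n_tk^3/2$, which gives $\alpha_2=-n_t$. Both cases are covered by
\begin{equation}\label{gsol}
\Gamma=-\frac{2\rho}{E^2}\left[k_1-\nu\left(2k_1+\frac sc\right)\right],\qquad \nu\equiv-\frac{cn_t}{2\rho}=-\frac{8cn_t}{r}\,.
\end{equation}
This is exact for scale-invariant theories, where $\nu=0$, and holds at leading order otherwise.

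The double pole is absent precisely when $\nu=1$. This is the relation $r=-8cn_t$ of $P(X,\phi)$ theories \cite{GM}. In that case $\Gamma=2\e/E$, in agreement with eq.~(52) of \cite{BKW}. For $c=1$ we recover the result that was obtained in \cite{Pajer} from a toy-model amplitude.

\subsection{One graviton and two scalars, $\ex{\gamma\zeta\zeta}$}

The graviton leg is constrained by \eqref{fconds}. For a scalar leg we insert \eqref{yz} into \eqref{W2}. In the same units, the left-hand side is $4\rho f\,(\q\cdot\pol\q)$. Setting $(k,q,k')=(k_1,k_2,k_3)$, we find
\begin{equation}\label{fscalar}
f\big|_{k_2=0}=-k_3-\frac{k_1^2}{2\rho}\,\Gamma\big|_{k_2=0}\,,\qquad \partial_{k_2}f\big|_{k_2=0}=\frac{k_1^2}{2}\,\partial_{k_2}\Gamma\big|_{k_2=0}\,.
\end{equation}
Here $\Gamma$ is evaluated with the scalar on leg 3. For \eqref{gsol}, these conditions are solved by
\begin{equation}\label{fsol}
f=F\Big(\frac{k_1}{c},k_2,k_3\Big)+(1-\nu)\,k_1^2\left(\frac1{cE}+\frac{s}{E^2}+\frac{2cm}{E^3}\right)+\frac{2\rho\,k_1^2m}{E^3}\,,
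\end{equation}
where now $E=k_1+cs$. To verify this, note that the first term equals $-k_3-k_1^2/(cE)$ at $k_2=0$, and that only the last term has a non-zero $k_2$ derivative there.

The result is exact for scale-invariant theories, and we confirm it by a bulk calculation in Appendix \ref{app:bulk}. On a slow-roll background the last term is beyond our accuracy, and for $\nu=1$ we recover the $P(X,\phi)$ shape $F(k_1/c,k_2,k_3)$ \cite{BKW}. The polarization factor has degree two, so a term \eqref{hom} needs $p\geq5$. Hence \eqref{fsol} is the only solution with a pole of order at most four.

\subsection{Three scalars, $\ex{\zeta\zeta\zeta}$}

We will repeatedly use the function
\begin{equation}\label{Sans}
S=a_1k_T^3+a_2k_Te_2+a_3e_3+a_4\frac{e_2^2}{k_T}+a_5\frac{e_2e_3}{k_T^2}\,,
\end{equation}
which is the general Ansatz with at most a double pole. Its first two coefficients are
\begin{equation}\label{S01}
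S_0=a_1s^3+a_2sm+a_4\frac{m^2}{s}\,,\qquad S_1=(3a_1+a_2)s^2+(a_2+a_3+2a_4)m+(a_5-a_4)\frac{m^2}{s^2}\,.
\end{equation}
One special case is
\begin{equation}
S_{\rm eq}=k_T^3-3k_Te_2+11e_3-\frac{4e_2^2}{k_T}-\frac{4e_2e_3}{k_T^2}\,,
\end{equation}
for which $S_0=D^2(s^2+m)/s^3$ and $S_1=0$. Up to normalization and a multiple of $e_3^2/k_T^3$, it is the equilateral shape generated by $\dot\zeta(\partial_i\zeta)^2$.

\subsubsection*{Canonical inflation}

Here $c=1$. As in \cite{Pajer}, we take $\ex{\zeta\gamma\gamma}$ and $\ex{\zeta\zeta\zeta}$ to have simple poles. Then $\nu=1$, $f=F$ and $a_5=0$.\footnote{If a double pole is allowed in $S$, the coefficient $a_5$ remains free.} The odd part of the test, $S_1=\rho D^2F_3/2$, gives three equations:
\begin{equation}
3a_1+a_2=\frac\rho2\,,\qquad a_2+a_3+2a_4=-\rho\,,\qquad a_4=4\rho\,.
\end{equation}
The consistency relation gives a fourth, $8a_1+2a_2+a_4/2=1-n_s$. The unique solution is
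\begin{equation}\label{Malda}
S=\frac{1-n_s-3\rho}{2}\sum_ak_a^3+\frac\rho2\left(\sum_{a\neq b}k_ak_b^2+\frac{8}{k_T}\sum_{a<b}k_a^2k_b^2\right).
\end{equation}
With $\rho=\e$ and $1-n_s=2\e+\eta$, this is Maldacena's bispectrum \cite{Maldacena}. In \cite{Pajer}, $a_4$ was taken from the toy-model amplitude and the part of $a_3$ proportional to $\e$ was undetermined. Both are now consequences of locality.

\subsubsection*{The sound speed and equilateral non-Gaussianity}

Next we work at zeroth order in slow roll, with arbitrary $c$ and $\nu$. Assume that $\ex{\gamma\gamma\gamma}$ and $\ex{\zeta\gamma\gamma}$ have at most double poles, and that $\ex{\gamma\zeta\zeta}$ has a pole of order at most four. Then \eqref{fsol} gives
\[
f_2=\frac{1-2\nu}{c^2}\,\frac{s^2+m}{s^3}\,,
\]
and $S_1$ vanishes at this order. From \eqref{Sconds} we obtain
\begin{equation}\label{equil}
S=-\frac12\left(1+\frac1{c^2}+\frac{16\,n_t}{r\,c}\right)S_{\rm eq}+e_3^2\,\frac{{\rm Poly}_{p-3}(k_T,e_2,e_3)}{k_T^p}\,.
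\end{equation}
For $r=-8cn_t$, the coefficient of $S_{\rm eq}$ is $(1-c^2)/2c^2$, while the shape $e_3^2/k_T^3$ of $\dot\zeta^3$ is unconstrained. This is the familiar structure of the EFT of inflation \cite{EFT,CHKS}. For $\beta\neq0$ one has $\nu=\e/\e_s$, and the coefficient agrees with the Horndeski cubic action of \cite{DFT}. It is one half of the coefficient $b_2$ in eq.~(3.2) of \cite{AS}.

In the bulk this relation comes from non-linearly realized boosts, whose soft theorems involve unequal-time correlators \cite{HJK}. Here it follows from late-time data. The sound speed enters through the position of the pole in $\ex{\gamma\zeta\zeta}$, and \eqref{Sconds} transfers it to $\ex{\zeta\zeta\zeta}$. The assumption on the poles matters: by \eqref{hom}, a triple pole in $\ex{\zeta\gamma\gamma}$ brings in a new free coefficient.

\subsubsection*{Finite tensor-to-scalar ratio}

In a scale-invariant theory we can keep all orders in $\e_s=\rho/c$. From \eqref{fsol},
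\begin{equation}
f_2=\frac{s^2+(1+2\e_s)m}{c^2s^3}\,,\qquad f_3=-\frac{2\,[s^2+(2+3\e_s)m]}{c^3s^4}\,.
\end{equation}
Inserting these into \eqref{Sconds} and \eqref{S01} gives six equations for the five coefficients $a_i$. They are compatible, as Section \ref{sec:complete} requires, and the solution is
\begin{equation}
S=-\frac{1+c^2}{2c^2}S_{\rm eq}+\frac{\e_s}{c^2}\left(\frac{4e_2^2}{k_T}+\frac{12e_2e_3}{k_T^2}-k_Te_2-5e_3\right)+\frac{3\e_s^2}{c^2}\,e_3\left(\frac{4e_2}{k_T^2}-1\right),
\end{equation}
plus any term of the form \eqref{hom}.

\subsubsection*{All orders in derivatives}

Finally, we drop all assumptions on the poles and ask which scalar bispectra occur at all. The answer is the following.

\emph{Fix $c>0$ and $r>0$. A real symmetric function $S={\rm Poly}_{p+3}(k_T,e_2,e_3)/k_T^p$ is the scalar bispectrum of a scale-invariant action \eqref{action} if and only if $S_0=S_1=0$ at $k_2=k_3$.}

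These two conditions are the leading and subleading soft theorems. They are necessary by \eqref{Sconds}. Let $\mathcal Z$ be the vector space of functions that obey them. For $S\in\mathcal Z$,
\begin{equation}\label{Z}
S_0=s\,(s^2-4m)\,\mathcal P_0(m/s^2)\,,\qquad S_1=(s^2-4m)\,\mathcal P_1(m/s^2)\,,
\end{equation}
with polynomials $\mathcal P_0$ and $\mathcal P_1$. The bispectra that occur form an affine subspace of $\mathcal Z$. To prove sufficiency, we show that the shifts $\Delta S$ produced by the operators of Section \ref{ssec:ops} span $\mathcal Z$. We take an arbitrary element of $\mathcal Z$ and reduce it to zero in three steps.

\begin{enumerate}
\item Use the operators with two factors of $\delta K^i_j$. With the gravitons on legs 1 and 2, they give $\Delta g=e_3^2h$, where $h$ is symmetric in $k_1$ and $k_2$. Set $k_3=1$. Combining \eqref{fscalar} with \eqref{Sconds} gives
\begin{equation}
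\Delta S=\frac1{4\rho}\Big[h-\rho(k_1+k_2)\,\partial_{k_1}h+\rho^2k_1k_2\,\partial_{k_1}\partial_{k_2}h\Big]+\Or(k_1^2)+\Or(k_2^2)\,,
\end{equation}
with $h$ and its derivatives evaluated at $k_1=k_2=0$. The choices $h=1/E^3$, $(k_1+k_2)/E^4$ and $k_1k_2/E^5$ make these three coefficients arbitrary. We can thus arrange that $S_0$ and $S_1$ are $\Or(k_2^2)$, which means that $\mathcal P_0$ and $\mathcal P_1$ start at second order.

\item Use the operators with one factor of $\delta K^i_j$. They give $\Delta f=e_3^2h$, and hence
\begin{equation}
\Delta S_0=-\tfrac12D^2m^2\,h\big|_{k_1=0}\,,\qquad \Delta S_1=\tfrac12\rho D^2m^2\,\partial_{k_1}h\big|_{k_1=0}\,.
\end{equation}
For $n\geq0$, the choice $h=m^n/E^{2n+5}$ removes the term $(m/s^2)^{n+2}$ from $\mathcal P_0$. It changes $\mathcal P_1$ only at the same order. The choice $h=k_1m^n/E^{2n+6}$ then removes that term from $\mathcal P_1$ without changing $\mathcal P_0$.

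\item Now $S_0=S_1=0$. By symmetry the numerator of $S$ is divisible by $e_3^2$, so $S$ is generated by the operators with three factors of $\delta N$.
\end{enumerate}
This completes the proof. Note that the first two steps need $\rho\neq0$.

So the Ansatz of \cite{Pajer}, subject only to the two soft theorems, is exactly the set of scalar bispectra of these theories. For $p\leq3$ it has $7-2=5$ parameters, and the MLT would keep only the two shapes $S_{\rm eq}$ and $e_3^2/k_T^3$. Furthermore, the soft theorems can always be met by adjusting the coefficients of $k_T^3$ and $e_3$. Every leading pole therefore occurs, including $e_2^n/k_T^{2n-3}$ for all $n\geq2$, whose residue is not a manifestly local amplitude.

\section{Conclusions}\label{sec:conc}

We have found the form that locality takes in the boostless bootstrap when gravity is dynamical. On the complex null cone, a correlator with a scalar leg is determined through first order in the energy by the correlator with a graviton on that leg. The even part of this relation implies the constraints usually attributed to non-linearly realized boosts. The odd part replaces the MLT and is proportional to the tensor-to-scalar ratio. Together with the rational Ansatz, the relation characterizes the bispectra of the scale-invariant actions \eqref{action} exactly.

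Several questions remain open.
\begin{itemize}
\item We proved sufficiency only for exact scale invariance, and used slow-roll backgrounds only at leading order. Equation \eqref{finite} holds beyond that order, and could be combined with an Ansatz containing logarithms.
\item The analyticity of the linear solution does not depend on the vertex into which it is inserted. We therefore expect a similar test for higher-point functions, where the exchange singularities would also have to be accounted for.
\item We excluded parity violation and modified dispersion relations. The latter change the linear solution, so the test would have to be derived again. The same is true for other symmetry-breaking patterns, such as that of solid inflation.
\item The test does not bound the free coefficients in \eqref{hom}. Their allowed size is a matter of unitarity and of the cutoff of the EFT.
\end{itemize}

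\appendix

\section{Factorization of the numerator}\label{app:alg}

Here we derive \eqref{hom} from the statement that $\Delta w=\Or(k_a^2)$ near a generic point of each null cone. Some care is needed because polarization structures obey algebraic relations. We use three standard facts about finitely generated modules \cite{BH,Eisenbud}.
\begin{enumerate}
\item[(i)] Over a local ring of depth at least $n$, a length-$n$ complex of free modules whose higher homology has finite length has no higher homology (the acyclicity lemma).
\item[(ii)] Over a regular local ring, depth plus projective dimension equals the dimension of the ring (the Auslander--Buchsbaum formula).
\item[(iii)] A module over a polynomial ring is reflexive if it is free at primes of height at most one and has depth at least two at all other primes. It is then torsion-free and equals the intersection of its localizations at primes of height one.
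\end{enumerate}

Let $\mathcal R$ be the ring of complex polynomials in the six components of $\vk_1$ and $\vk_2$. For a scalar leg set $\mathcal M_a=\mathcal R$. For a graviton leg, let $\mathcal M_a$ be the module of polynomial symmetric tensors modulo those of the form $y_0\delta_{ij}+k_{a,i}z_j+k_{a,j}z_i$. It has a resolution
\[
0\to\mathcal R^4\to\mathcal R^6\to\mathcal M_a\to0\,,
\]
and is locally free wherever $\vk_a\neq0$. The elements of $\mathcal M=\mathcal M_1\otimes\mathcal M_2\otimes\mathcal M_3$ are the polynomial tensors that can be contracted with the polarizations.

\paragraph{$\mathcal M$ is reflexive} The tensor product of the resolutions is a complex of length at most three. Away from the origin, at most one $\vk_a$ vanishes, so the localized complex is a resolution. If none vanishes, $\mathcal M$ is free there. If one vanishes, the prime has height at least three and the projective dimension is at most one, so the depth is at least two by (ii). At the origin the higher homology has finite length, and so vanishes by (i). The depth there is at least $6-3=3$. Reflexivity follows from (iii). In particular, an element of $\mathcal M$ is determined by its values on TT polarizations at generic momenta.

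\paragraph{Divisibility} Expand the numerator as
\begin{equation}
E^p\Delta w=\sum_{n\in\{0,1\}^3}k_1^{n_1}k_2^{n_2}k_3^{n_3}\,\mathcal N^{(n)}\,,\qquad \mathcal N^{(n)}\in\mathcal M\,.
\end{equation}
By Section \ref{ssec:diff}, for each value of $n_1$ the sum over $n_2$ and $n_3$ vanishes on an open part of the irreducible hypersurface $\vk_1^2=0$. On this hypersurface none of $\vk_2^2$, $\vk_3^2$ and $\vk_2^2\vk_3^2$ is the square of a rational function. Hence $1$, $k_2$, $k_3$ and $k_2k_3$ are linearly independent over the rational functions, and each $\mathcal N^{(n)}$ vanishes there separately. It is therefore divisible by $\vk_1^2$ in the localization of $\mathcal M$ at that prime. The same holds for the other two legs.

The three quadrics $\vk_a^2$ are distinct primes. So $\mathcal N^{(n)}/(\vk_1^2\vk_2^2\vk_3^2)$ belongs to every height-one localization of $\mathcal M$, and by (iii) it belongs to $\mathcal M$. The same argument applies to any subset of the legs.

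Finally, choose a homogeneous polynomial tensor that represents the quotient. Average it over $O(3)$ and over permutations of identical legs, and take its real part. None of this changes $\Delta w$. An $O(3)$-invariant polynomial is a sum of contractions with $\delta_{ij}$, which gives \eqref{hom}.

\section{A bulk check at finite tensor-to-scalar ratio}\label{app:bulk}

We check \eqref{fsol} for the scale-invariant action \eqref{action} with $\mathcal S_{\rm int}=0$. The terms with one graviton and two scalars are
\begin{equation}
\frac{M^2}{2}\Big\{a^3\big[(\delta N-3\zeta)\dot\gamma_{ij}+N^k\partial_k\gamma_{ij}\big]\partial_iN^j-2a\,\gamma_{ij}\,\partial_i(\zeta+2\delta N)\,\partial_j\zeta\Big\}\,.
\end{equation}
Let $\mu=1+\e_s$ and $\kappa_a=ck_a$. Inserting \eqref{constraints} and \eqref{modes}, we find
\begin{equation}
\begin{aligned}
-4\rho f={\rm f.p.}\int_{-\infty}^0dx\,e^{Ex}\Big\{&k_1^2\Big[(3-3\kappa_2x-\mu\kappa_2^2x^2)(1-\mu\kappa_3x)+(2\leftrightarrow3)\Big]\\
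&-k_1^2(1-k_1x)(1-\mu\kappa_2x)(1-\mu\kappa_3x)\\
&+4(1-k_1x)\Big[\frac{(1-\kappa_2x)(1-\kappa_3x)}{x^2}+\mu\kappa_2^2(1-\kappa_3x)+\mu\kappa_3^2(1-\kappa_2x)\Big]\Big\}\,.
\end{aligned}
\end{equation}
The integrals are those in \eqref{ints}. Using $E=k_1+cs$, the fourth-order poles cancel and
\begin{equation}
-4\rho f=4\e_scs\left(1-\frac{k_1^2}{E^2}\right)-4\e_sc^2m\left(\frac1E+\frac{k_1}{E^2}+\frac{2\mu k_1^2}{E^3}\right).
\end{equation}
Since $\rho=\e_sc$, this is
\begin{equation}
f=-s+\frac{cm}{E}+\frac{ck_1m+k_1^2s}{E^2}+\frac{2(c+\rho)k_1^2m}{E^3}\,,
\end{equation}
which equals \eqref{fsol} at $\nu=0$, including its dependence on $\rho$.

\end{document}
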